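\documentclass[11pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A smaller Ore-type bound for hamiltonicity in tough graphs and a range in which it is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Sanka and Shan proved that a $t$-tough graph on $n\ge3$ vertices is hamiltonian if any two nonadjacent vertices have degree sum greater than $\frac{2n}{t+1}-2$. We lower the coefficient of $n$ for every fixed $t>1$ and large $n$. For $1<t\le\sqrt{10}-2$ we determine the best coefficient: the threshold is $\big(\frac{2(2-t)}{t+1}+o(1)\big)n$. In this range, the minimum degree condition of Bauer and Schmeichel for a $2$-factor therefore forces, up to $o(n)$, a hamiltonian cycle. For larger $t$ we divide the coefficient of Sanka and Shan by an explicit factor, which equals $2-\frac1t$ when $t\ge2$.

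\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges, $c(G)$ for its number of components, $d_G(v)$ for the degree of a vertex $v$, and $\delta(G)$ for the minimum degree. The smallest degree sum of two nonadjacent vertices is $\sigma_2(G)$, taken to be $\infty$ for a complete graph. Two vertex sets are \emph{remote} if they are disjoint and no edge joins them. For a function $f$ on the vertices and a set $A$, let $f(A)=\sum_{v\in A}f(v)$.

Following Chv\'atal~\cite{Chv}, we call $G$ \emph{$t$-tough} if $|X|\ge t\,c(G-X)$ whenever $c(G-X)\ge2$. He conjectured that some constant toughness forces a hamiltonian cycle. Such a constant is at least $\frac94$~\cite{BBV}, and a recent preprint~\cite{CP} proves the conjecture with the constant $10^{29}$. For small $t$ an additional hypothesis is needed, and degree conditions are the classical choice.

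\begin{THMs}[Bauer, Broersma, van den Heuvel, and Veldman~\cite{BBHV}]
Every $t$-tough graph $G$ on $n\ge3$ vertices with $\delta(G)>\frac n{t+1}-1$ is hamiltonian.
\end{THMs}

Shan~\cite{Shan} gave a version in the style of Ore's theorem~\cite{Ore}, and Sanka and Shan removed an additive term from it.

\begin{THMs}[Sanka and Shan~\cite{SS}]\label{thm:SS}
Every $t$-tough graph $G$ on $n\ge3$ vertices with $\sigma_2(G)>\frac{2n}{t+1}-2$ is hamiltonian.
\end{THMs}

They also determined the nonhamiltonian graphs that attain equality. All of these have toughness below $1$, so they leave open the right bound for $t>1$. Shan~\cite{Shan2} recently showed that any linear minimum degree suffices in large $4$-tough graphs that are almost regular. For $2$-factors, a coefficient smaller than $\frac1{t+1}$ has long been known.

\begin{THMs}[Bauer and Schmeichel~\cite{BS}]\label{thm:BS}
Let $1\le t\le2$. Every $t$-tough graph $G$ on $n\ge3$ vertices with $\delta(G)\ge\frac{2-t}{t+1}n$ has a $2$-factor.
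\end{THMs}

We improve the coefficient in Theorem~\ref{thm:SS} for every $t>1$, and obtain the best possible one on an interval. Define
\[
h(t)=\begin{cases}
\dfrac{t+1}{2-t}&\text{if }1<t\le\sqrt{10}-2,\\[8pt]
t+4-\dfrac3t&\text{if }\sqrt{10}-2\le t\le2,\\[8pt]
(t+1)\Big(2-\dfrac1t\Big)&\text{if }t\ge2.
\end{cases}
\]
This function is continuous, and $t+1<h(t)<2t+2$.

\begin{THM}\label{main}
Let $t>1$. Then the following statements hold.
\begin{enumerate}[(a)]
\item For every $\ve>0$ there is $n_0$ such that every $t$-tough graph $G$ on $n\ge n_0$ vertices with $\sigma_2(G)\ge\big(\frac2{h(t)}+\ve\big)n$ is hamiltonian.
\item If $t<\frac32$, then there are nonhamiltonian $t$-tough graphs $G$ of arbitrarily large order $n$ with $\sigma_2(G)\ge2\delta(G)\ge\frac{2(2-t)}{t+1}n-O_t(1)$.
\end{enumerate}
\end{THM}

Thus (a) is asymptotically sharp for $1<t\le\sqrt{10}-2\approx1.162$, and so is its minimum degree version. For example, the threshold for $t=\frac87$ is $(\frac45+o(1))n$, where Theorem~\ref{thm:SS} requires about $\frac{14}{15}n$. For $t=2$ the coefficient drops from $\frac23$ to $\frac49$.

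The graphs in (b) have no $2$-factor and are of the type used in~\cite{BS}. We expect them to give the threshold for all $1<t<\frac32$, but we have not proved this. Our argument loses when $t>\sqrt{10}-2$ because of paths of a cover that close into $4$-cycles. Also, Theorem~\ref{main} does not replace Theorem~\ref{thm:SS} for small $n$.

The main step is a structural result on path covers that admit no small improvement. Its proof uses a lexicographic exchange argument in the spirit of Haxell~\cite{Hax}, carried out in boundedly many rounds as in the matching algorithm of Elek and Lippner~\cite{EL}. We pass from a factor obstruction to a cutset as Enomoto, Jackson, Katerinis, and Saito did~\cite{EJKS}. The cycle is completed by the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, with odd-cycle absorbers of the kind used by Montgomery~\cite{Mon}.

Section 2 contains the tools and the results on path covers. Theorem~\ref{main} is proved in Section 3.

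\section{Preliminary results}

We use the deficiency form of the $(g,f)$-factor theorem. Let $0\le g\le f$ be integer functions on the vertices of a graph $G$. The \emph{deficiency} of a spanning subgraph $J$ with $d_J\le f$ is $\sum_v\max\{0,g(v)-d_J(v)\}$. For disjoint vertex sets $A$ and $B$, a component $D$ of $G-A-B$ is \emph{odd} if $g=f$ on $D$ and the sum of $f(V(D))$ and the number of edges between $D$ and $B$ is odd. Let $q(A,B)$ be the number of odd components.

\begin{LEM}[Lov\'asz~\cite{Lov}]\label{lem:lovasz}
The minimum deficiency equals the maximum, over disjoint $A,B\subseteq V(G)$, of
\[
g(B)-f(A)-\sum_{y\in B}d_{G-A}(y)+q(A,B).
\]
\end{LEM}

\begin{LEM}[Dirac~\cite{Dir}; Watkins and Mesner~\cite{WM}]\label{lem:cyc}
Let $G$ be $\kappa$-connected, where $\kappa\ge3$.
\begin{enumerate}[(a)]
\item Any edge and any $\kappa-1$ vertices lie on a common cycle.
\item If $c(G-X)\le\kappa$ for every set $X$ of $\kappa$ vertices, then any $\kappa+1$ vertices lie on a common cycle.
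\end{enumerate}
\end{LEM}

Given an integer $L\ge3$, call a cycle \emph{short} if its length is at most $L$. A \emph{cover} of a graph $F$ is a spanning subgraph $H$ with maximum degree at most $2$ and no short cycle. Its \emph{ends} are its vertices of degree at most $1$. Put $\omega(H)=2|V(F)|-2e(H)$, which is twice the number of path components of $H$. We call $H$ \emph{$K$-optimal} if no cover with more edges differs from $H$ in at most $K$ edges.

The next lemma is the core of the proof. It makes no assumption on toughness or degrees.

\begin{LEM}\label{lem:local}
For all $L\ge3$ and $\zeta>0$ there is $K$ with the following property. Let $F$ be a graph on at most $n$ vertices with a $K$-optimal cover $H_0$. Then there are a set $X\subseteq V(F)$ and nonnegative integers $k,b,p,z$ such that
\begin{enumerate}[(i)]
\item $c(F-X)\ge k+b$ and $\omega(H_0)\le2k+b-|X|+p+2z+\zeta n$;
\item $F$ has $k+p+z$ pairwise remote vertex sets, of which $k$ have size one, $p$ have size two, and $z$ induce noncomplete hamiltonian graphs.
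\end{enumerate}
\end{LEM}

\begin{proof}
Choose integers $r$ and $\Lambda$, a real $\beta>0$, and an integer $K$, in this order, so that each of $r,\Lambda,1/\beta,K$ is large in terms of $L$, $\zeta$ and the earlier ones. Constants hidden by $O(\cdot)$ depend only on $L,r,\Lambda$.

The idea is to move the ends of the cover along augmenting trails. A move can be prevented by a short cycle, and such cycles will supply the remote sets. The other ends will be accounted for by Lemma~\ref{lem:lovasz}. We record the process in a \emph{configuration}, which consists of blocks, two graphs $J$ and $H$, and plans.

\medskip\noindent\textbf{Blocks and tokens.}
The \emph{blocks} are disjoint subsets of $V(F)$, each the vertex set of a short cycle of $F$. A vertex of $F$ in no block is \emph{ordinary}. Form $F^+$ from $F$ by deleting the edges inside blocks and adding, for each block $C$, an \emph{apex} $v_C$ adjacent to all vertices of $C$. Let $f=2$ on ordinary vertices and $f=1$ on block vertices. Let $f(v_C)=|C|-1$ if $C$ is a clique, and $f(v_C)=|C|$ otherwise.

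The graph $J$ is a spanning subgraph of $F^+$ with no short cycle and with $d_J\le f$, where equality holds at each apex. Thus a clique block has exactly one vertex not joined to its apex in $J$, called its \emph{root}. All other block vertices are \emph{inner}. Each vertex $v$ holds $f(v)-d_J(v)$ \emph{tokens}.

The cover $H$ of $F$ consists of $E(J)\cap E(F)$ and a hamiltonian path of each block, starting at the root if there is one. We require $e(H)=e(H_0)$. Hence
\begin{equation}\label{eq:tokens}
\omega(H_0)=\#\{\text{tokens}\}+\#\{\text{clique blocks}\}+2\,\#\{\text{other blocks}\}.
\end{equation}
Any inner vertex can be made an end of $H$ by changing the path in its block.

\medskip\noindent\textbf{Plans.}
A \emph{plan} is a trail in $F^+$ that starts at a token with an edge outside $J$ and alternates between edges outside and inside $J$. Each plan has a \emph{level} in $\{0,\dots,\Lambda\}$.
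\begin{itemize}
\item A plan of level $0$ has length at most $r+1$ and ends at a second token with an edge outside $J$. It may be read from either of its two tokens.
\item A plan of level $1$ has length at most $r$ and ends at an apex with an edge of $J$.
\item A plan of level at least $2$ has length at most $r$ and has a \emph{target}, which is a plan of smaller level. Its last edge, the \emph{contact edge}, is an own edge of the target or lies on the loop of a token of the target.
\end{itemize}
Here the \emph{own edges} of a plan are all its edges except a contact edge, and loops are defined as follows. Suppose a plan, read from a token at $u$, begins with two own edges $uw$ and $ws$, where $s$ is not an apex. The \emph{step} of this token replaces $J$ by $J+uw-ws$, moves the token to $s$, and removes the two edges from the plan. The cover $H$ is updated accordingly. The step is \emph{blocked} if it would create a short cycle. In that case the path from $u$ to $w$ in $J$ is the \emph{loop} of the token. A loop has at least three vertices, all ordinary, and is a terminal segment of a path of $H$. A plan is \emph{ripe} if one of its tokens has no step.

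We require that no two plans share a token or an own edge, and that no two plans of the same level have the same target. This completes the definition of a configuration.

A plan through a vertex $v$ has a token at $v$, an own edge of $J$ at $v$, or its contact edge at $v$. At most two loops contain $v$, and each plan is the target of at most $\Lambda$ plans. By induction on the level, $v$ lies on $O(1)$ plans. Join two vertices of $F$ if they are adjacent in $H$ or lie in a common block or plan. The resulting graph has maximum degree $O(1)$, and \emph{near} will mean at distance $O(1)$ in it.

\medskip\noindent\textbf{Moves.}
A \emph{move} replaces a configuration by another that differs from it only within a set of at most $c_0$ vertices of $F$, the \emph{support}, and at the apexes of their blocks. Here $c_0=O(1)$ is large enough for the moves described below. The move is \emph{improving} if it lexicographically increases
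\[
\Big(\sum_{C\text{ a block}}|C|^2,\ \Phi_0,\dots,\Phi_\Lambda\Big),\qquad
\text{where}\quad\Phi_i=\sum_{W\text{ of level }i}\big(r+2-e(W)\big).
\]
Each coordinate is $O(n)$ and changes by $O(1)$ in a move. So a suitable weighted sum $\Psi$ of the coordinates lies between $0$ and $O(n)$ and grows by at least $1$ in every improving move.

\begin{CLA}\label{cl:rounds}
There are a configuration and a set $Z$ of $O(\beta n)$ vertices such that $H$ is $5L$-optimal and the support of every improving move contains a vertex near $Z$.
\end{CLA}

Start with $J=H=H_0$ and no blocks or plans. Every condition defining a configuration concerns vertices near one another. Hence improving moves whose supports are pairwise at distance greater than a suitable constant $O(1)$ can be made simultaneously. Take a maximal family of such moves. If it has at least $\beta n$ members, make them all and repeat. Otherwise stop, and let $Z$ be the union of their supports. The bound on $\Psi$ shows that there are $O(1/\beta)$ rounds.

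Suppose the cover after some round can be enlarged by changing a set $\Delta$ of at most $K'$ edges. Undo the moves of that round whose changed edges are at distance greater than $L$ from $\Delta$ in this cover. Changing $\Delta$ still gives a larger cover, since no short cycle can meet both $\Delta$ and the changed edges of an undone move. Only $O(K')$ moves of the round remain, so the cover before the round can be enlarged by changing $O(K')$ edges. Each round therefore costs a factor $O(1)$ in optimality. As $K$ is large, Claim~\ref{cl:rounds} follows.

\medskip
Fix this configuration. Call a plan, block or trail \emph{exceptional} if it has a vertex near $Z$, with the implied constant large enough for the arguments below. There are $O(\beta n)$ exceptional plans and blocks. By convention, a move that changes or removes a plan also removes every plan that leads to it by a chain of targets. Those plans have larger levels. We need two observations.

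\begin{enumerate}[(O1)]
\item Let $xy\in E(F)\setminus E(H)$ not lie inside a block. Suppose that rerouting $H$ within at most two blocks or loops makes both $x$ and $y$ ends. By optimality, adding $xy$ closes a short cycle. Its vertex set is that of a component of $H$, and it is not a block. Make it a block, and discard the blocks inside it and the plans that meet it. This move is improving, since $\sum|C|^2$ increases.
\item Let $y$ hold a token, let $yx\notin E(J)$, and let $xx'$ be an edge of the loop of another token. Then taking the step of the latter token, adding $yx$ and deleting $xx'$ creates no short cycle. Indeed, the step turns the loop into a cycle component, which is then opened and attached to $y$.
\end{enumerate}

\begin{CLA}\label{cl:blocked}
Every token of a nonexceptional plan has a loop, and this loop is disjoint from all other loops.
\end{CLA}

In each of the following situations we find an improving move nearby.

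\emph{Two loops meet.} They lie at the two ends of one path, and the step of either token deletes an edge of the other loop. Take both steps, using (O2). No other loop is affected, and the plans become shorter, so the move is improving. From now on we may assume that no two nearby loops meet.

\emph{A step is not blocked.} Take it. If the deleted edge lies on the loop of another token, also take the step of that token, using (O2). Again all other loops survive, and the move is improving.

\emph{A plan $W'$ is ripe.} If $W'$ is a single edge between two tokens, or begins with two own edges leading to an apex, then (O1) applies. Otherwise $W'$ has a target $W$ and consists of at most one own edge followed by its contact edge $e$. By induction on the level, we may assume that no nearby plan of smaller level is ripe.

Suppose first that $e$ is an own edge of a plan $W''$ whose level is at most that of $W$. If $W''$ has level $0$, read it in the direction in which $W'$ traverses $e$. If $W'$ and $W''$ traverse $e$ in opposite directions, follow $W'$ and then $W''$ backwards to its token. This is a plan of level $0$, and replacing $W'$ and $W''$ by it increases $\Phi_0$.

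If the directions agree, follow $W'$ and then the rest of $W''$. This gives a plan $W^*$ with the level of $W''$, and with its target if it has one. If $W^*$ is shorter than $W''$, replace $W'$ and $W''$ by $W^*$. If not, then $e$ is the first or second edge of $W''$, the two plans have equal length, and their first steps delete the same edge $ws$ after adding an edge at $w$. These steps are not both blocked. Indeed, the path of $J-ws$ starting at $w$ has only one other end, which holds only one token. Keep whichever of $W''$ and $W^*$ has an unblocked first step, remove $W'$, and proceed as in the second situation.

In the remaining case, $e$ lies on the loop of a token of $W$, and any plan that owns $e$ has larger level than $W$. Apply (O2) to the two edges of $W'$ and the step of that token. Remove $W'$ and the owner of $e$, if any. This shortens $W$ and affects no other plan of the same or smaller level. Claim~\ref{cl:blocked} is proved.

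\medskip
There are at most $2n$ tokens, so for some $m$ with $1\le m<\Lambda$ at most $2n/(\Lambda-1)$ plans have level $m+1$. Call the tokens of nonexceptional plans of level at most $m$, and their loops, \emph{frozen}. All other tokens are \emph{free}; let $\ell$ be their number. Define bounds on $V(F^+)$ by
\[
(g(v),f^*(v))=\begin{cases}
(0,\,d_J(v)+1)&\text{if $v$ is on a frozen loop},\\
(0,\,f(v))&\text{if $v$ is an apex},\\
(f(v),\,f(v))&\text{otherwise}.
\end{cases}
\]
The deficiency of $J$ for $(g,f^*)$ is $\ell$. Let $J^*$ have the minimum deficiency $\ell^*$.

\begin{CLA}\label{cl:opt}
We have $\ell\le\ell^*+\zeta n/8$.
\end{CLA}

At each vertex, pair as many edges of $E(J)\setminus E(J^*)$ as possible with edges of $E(J^*)\setminus E(J)$. This splits the symmetric difference, which has at most $5n$ edges, into alternating trails. Exactly $|d_{J^*}(v)-d_J(v)|$ trail ends are at $v$. Consequently, at least $(\ell-\ell^*)/2$ trails start at a free token, with an edge outside $J$, and finish at another free token or at a vertex with $g=0$. The tokens involved can be taken distinct. At most $5n/r$ of these trails have length at least $r$. Each vertex of $F$ lies on at most five trails, so $O(\beta n)$ are exceptional. Discard both kinds. No token of a remaining trail belongs to a plan of level at most $m$.

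We turn each remaining trail into a candidate plan. If it uses an own edge of a plan of level at most $m$ or an edge of a frozen loop, cut it just after the first such edge. If it uses none but ends on a frozen loop, append an edge of that loop. In both cases give it level $m+1$. Its target is the plan of level at most $m$ that owns its last edge, if there is one, and otherwise the plan of the loop. Any other remaining trail is a candidate of level $0$ or $1$.

Add a candidate, and remove the plans of larger level with which it shares a token or an own edge. This is an improving move unless the candidate has level $m+1$ and shares a token, an own edge or its target with an existing plan of that level. So every candidate is obstructed in this way. One plan obstructs at most $2r+4L+2$ candidates. Indeed, it has one token and at most $r$ own edges, and its target has at most $r+1$ own edges, $2L$ loop edges and $2L$ loop vertices. Each of these accounts for at most one trail; for loop vertices we use $f^*=d_J+1$. Therefore
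\[
\frac{\ell-\ell^*}2\le\frac{5n}r+(2r+4L+2)\frac{2n}{\Lambda-1}+O(\beta n),
\]
which proves Claim~\ref{cl:opt}.

\medskip\noindent\textbf{The cutset.}
Apply Lemma~\ref{lem:lovasz} to $F^+$ and $(g,f^*)$. Take a maximizing pair $(A,B)$ with $|A|+|B|$ smallest, and put $q=q(A,B)$. Let $o(v)$ be the number of odd components adjacent to $v$. Removing a vertex from $B$ or from $A$ lowers the maximized expression. Hence
\begin{align}
d_{F^+-A}(y)-o(y)&<g(y)&&\text{for }y\in B,\label{eq:B}\\
|N_{F^+}(v)\cap B|+o(v)&>f^*(v)&&\text{for }v\in A.\label{eq:A}
\end{align}
By~\eqref{eq:B}, $B$ contains no apex and no vertex of a frozen loop. Neither does any odd component, since $g<f^*$ at these vertices. Let $B_1$ consist of the block vertices in $B$, and let $B_2=B\setminus B_1$. Let $U$ be the union of $B_1$ and the vertex sets of the odd components.

By~\eqref{eq:B}, every neighbor in $F^+$ of a vertex of $B_1$ lies in $A$ or in an odd component. So if a block $C$ meets $U$, then $v_C\in A$. Now~\eqref{eq:A} gives $C\subseteq U$ and $f^*(v_C)=|C|-1$. It follows that, in $F$, all neighbors of $U$ outside $U$ lie in $A\cup B_2$.

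The graph $F[U]$ arises from the $q$ odd components and the vertices of $B_1$ by adding edges of $F^+$ at $B_1$ and edges inside blocks. A block $C$ lowers the number of components by at most $|C|-1$. Thus
\[
c(F[U])\ge q+|B_1|-\sum_{y\in B_1}d_{F^+-A}(y)-f^*(A\setminus V(F)).
\]
Let $k=c(F[B_2])$, and let $a$ be the number of edges from $B_2$ to $V(F)\setminus(A\cup B_2)$. Since $|B_2|-e(F[B_2])\le k$ and $f^*\ge1$, we obtain
\[
\ell^*\le c(F[U])+2k-a-|A\cap V(F)|.
\]
Let $b$ be the number of components of $F[U]$ with no edge to $B_2$. For each other component of $F[U]$, spare one of its edges to $B_2$. Let $X$ consist of $A\cap V(F)$ and the endvertices outside $B_2$ of those of the $a$ edges that are not spared. Then $|X|\le|A\cap V(F)|+a-c(F[U])+b$. In $F-X$, the $k$ components of $F[B_2]$ and the $b$ components just mentioned lie in different components. Therefore
\begin{equation}\label{eq:cut}
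c(F-X)\ge k+b\qquad\text{and}\qquad\ell^*\le2k+b-|X|.
\end{equation}

\medskip\noindent\textbf{The remote sets.}
For a frozen loop from $u$ to $w$, \emph{mark} the set $\{u,u'\}$, where $u'$ is the neighbor of $w$ on the loop. Replacing $u'w$ by $uw$ makes $u'$ an end. For a nonexceptional clique block, mark a set of two inner vertices. For any other nonexceptional block, mark the whole block. The marked sets are disjoint by Claim~\ref{cl:blocked}. An edge between two of them would give an improving move by (O1), so they are pairwise remote. They avoid $B_2$, and we show that few have a neighbor there.

Call an edge of $F^+$ \emph{irregular} if it is in $J$ and joins $A$ to $V(F^+)\setminus B$, or is outside $J$ and joins $B$ to $V(F^+)\setminus A$. Let $i$ be the number of irregular edges, and let $s=\sum_{v\in A}(f^*(v)-d_J(v))$. Counting the edges of $J$ at $B$ gives
\[
\sum_{y\in B}(g(y)-d_J(y))\ge g(B)-f^*(A)-\sum_{y\in B}d_{F^+-A}(y)+s+i=\ell^*-q+s+i.
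\]
By parity, every odd component contains a free token or meets an irregular edge. For each odd component that meets irregular edges, \emph{excuse} one of them. The last inequality and Claim~\ref{cl:opt} give
\begin{equation}\label{eq:irr}
s+\#\{\text{unexcused irregular edges}\}\le\ell-\ell^*\le\zeta n/8.
\end{equation}

Suppose a vertex $x$ of a marked set has a neighbor $y\in B_2$. Then $xy\notin E(J)$. If $x\in A$, then either $x$ is on a frozen loop and contributes to $s$, or the edge from $x$ to its apex is irregular and unexcused. If $x\notin A$, then $xy$ is irregular. It can be excused only if $x$ lies in an odd component. In that case $x$ is an inner vertex of a block whose apex is in $A$, so its edge to the apex is irregular and unexcused. By~\eqref{eq:irr}, at most $\zeta n/8$ marked sets have a neighbor in $B_2$. Discard them.

Let $z$ be the number of remaining marked sets that come from blocks other than cliques, and let $p$ be the number of other remaining marked sets. Together with one vertex from each component of $F[B_2]$, these sets satisfy (ii). By~\eqref{eq:tokens},
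\[
\omega(H_0)\le\ell+p+2z+\zeta n/4+O(\beta n).
\]
Claim~\ref{cl:opt} and~\eqref{eq:cut} now give (i).
\end{proof}

We next bring in toughness and degrees. Deleting the vertices with many neighbors among the ends of a largest cover produces a cover with many paths, to which Lemma~\ref{lem:local} applies.

\begin{LEM}\label{lem:paths}
For all $t>1$ and $\ve>0$ there is $\zeta>0$ such that the following holds for every $\eta>0$ and all sufficiently large $n$. Let $G$ have at most $n$ vertices. Suppose that its vertices of degree less than $(1/h(t)+\ve)n$ form a clique, and that
\begin{equation}\label{eq:tough}
t\,c(G-X)\le|X|+\zeta n\qquad\text{for all }X\subseteq V(G).
\end{equation}
Then $V(G)$ can be partitioned into at most $\eta n$ paths.
\end{LEM}

\begin{proof}
In the three ranges defining $h=h(t)$, let $\lambda$ be $\frac{t+1}{2-t}$, $2+\frac t2$ and $t+1$, respectively. Put $\mu=(2\lambda-t-1)/t$. Direct substitution gives
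\begin{equation}\label{eq:par}
h=2\lambda-\mu,\qquad0<\mu\le\lambda\le t\mu,\qquad2\lambda\le\max\{4+t,\,2+2t\}\le2(2+t).
\end{equation}
Let $\zeta=\ve/(1+\lambda+\mu)$ and $L=\lceil2/\eta\rceil+3$, and take $K$ from Lemma~\ref{lem:local}.

Let $M$ be a cover of $G$ with as many edges as possible. It has at most $\eta n/2$ cycles, so we may assume that it has more than $\eta n/2$ paths. No three ends are pairwise adjacent in $G$, since two of them lie on different paths. Hence the set $E$ of ends with degree at least $(1/h+\ve)n$ in $G$ has at least $\eta n/3$ elements.

Put $K_1=2K(2L+1)$ and $K_2=3K_1+2K+3$. Let $S$ be the set of vertices with at least $K_2$ neighbors in $E$. Counting the edges at $E$ gives
\begin{equation}\label{eq:S}
|S|\ge(1/h+\ve)n-3K_2/\eta.
\end{equation}
Let $S'\subseteq S$ with $|S'|\le K_1$, and let $M'$ be a cover of $G-S'$ differing from $M-S'$ in at most $K$ edges. Then
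\begin{equation}\label{eq:reinsert}
e(M')\le e(M)-2|S'|.
\end{equation}
To see this, put the vertices of $S'$ back one at a time. Each is adjacent to at least three current ends, so it can join two different paths. The result is a cover of $G$ with $e(M')+2|S'|$ edges.

Take $M'=M-S'$ and $|S'|\le2$ in~\eqref{eq:reinsert}. This shows that the vertices of $S$ have degree $2$ in $M$ and are pairwise nonadjacent in $M$. So the cover $H_0=M-S$ of $F=G-S$ has $\omega(H_0)\ge2|S|$. It is also $K$-optimal. Otherwise, let a set $\Delta$ of at most $K$ changes enlarge it, and let $S'$ consist of the vertices of $S$ within distance $L$ in $M$ of an endvertex of an edge of $\Delta$. Then $|S'|\le K_1$, and the same changes enlarge the cover $M-S'$, contrary to~\eqref{eq:reinsert}.

Take $X,k,b,p,z$ from Lemma~\ref{lem:local}. Applying~\eqref{eq:tough} to $S\cup X$ gives
\begin{equation}\label{eq:T1}
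t(k+b)-|X|\le|S|+\zeta n.
\end{equation}
Next apply~\eqref{eq:tough} to the complement of the union of the remote sets. Each of the $z$ noncomplete sets has at least four vertices, and it may instead be replaced by two nonadjacent vertices. Hence
\begin{equation}\label{eq:T2}
(1+t)k+(2+t)p+\max\{4+t,\,2+2t\}\,z\le n+\zeta n.
\end{equation}
Add $\mu$ times~\eqref{eq:T1} to~\eqref{eq:T2}. By $1+t+t\mu=2\lambda$, \eqref{eq:par} and Lemma~\ref{lem:local}(i),
\[
n+\mu|S|+(1+\mu)\zeta n\ge\lambda(2k+b-|X|+p+2z)\ge\lambda(2|S|-\zeta n).
\]
Thus $h|S|\le(1+\ve)n$. As $h>2$, this contradicts~\eqref{eq:S} for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first prove (a). Write $h=h(t)$, $d=(1/h+\ve/2)n$ and $\kappa=\lceil2t\rceil\ge3$. Choose positive constants $\beta,\rho,\xi,\eta$ in this order, each sufficiently small in terms of $t$, $\ve$ and the earlier ones, and let $n$ be large. We may assume that $G$ is not complete, so it is $\kappa$-connected. Since $\sigma_2(G)\ge2d$, the vertices of degree less than $d$ form a clique.

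If $\delta(G)\ge\beta n$, let $Q=\emptyset$. Otherwise fix a vertex $v_0$ of degree less than $\beta n$, and let $Q$ be the clique of vertices of degree less than $d$. Then $v_0\in Q$ and $|Q|\le\beta n+1$. In both cases $\delta(G-Q)\ge\beta n$.

\begin{CLA}\label{cl:parts}
There is a partition $V_1,\dots,V_k$ of $V(G)\setminus Q$ such that each $G[V_i]$ is $\rho n$-connected and remains nonbipartite after the deletion of any set of at most $\rho n/2$ vertices. Moreover, $k\le\kappa+1$, and $k\le\kappa-1$ if $Q\ne\emptyset$.
\end{CLA}

\begin{proof}
Starting with $G-Q$, repeatedly delete from some component a cutset of fewer than $\rho n$ vertices. While at most $\beta n/2$ vertices have been deleted, every component has at least $\beta n/2$ vertices, so there are at most $2/\beta$ components. Hence the process stops with a deleted set $Z$ of size at most $2\rho n/\beta$ and with $\rho n$-connected components $G_1,\dots,G_k$. Each vertex of $Z$ has at least $\rho n$ neighbors in some $G_i$. Assign it to such a component. This gives the sets $V_i$ and preserves $\rho n$-connectivity.

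Suppose $Q=\emptyset$ and $k\ge2$. Choose one vertex from each $G_i$. Their degrees have sum at least $kd$ and at most $n+k|Z|$. So $k\le h<2t+2$, and $k\le\kappa+1$. Suppose $Q\ne\emptyset$. Each $G_i$ has at least $d/2$ vertices, so it contains a nonneighbor of $v_0$, whose degree is at least $2d-\beta n$. Thus $|V(G_i)|\ge2n/h$. This gives $k\le h/2<t+1$, so $k\le\lceil t\rceil\le\kappa-1$.

If $G[V_i]-Y$ is bipartite and $|Y|\le\rho n/2$, then $G_i$ has an independent set $I$ with $2|I|\ge|V(G_i)|-|Y|$. Deleting its neighborhood shows that $t|I|\le|I|+|Y|+|Z|+|Q|$. This is impossible, because $t>1$ and in both cases $|Y|+|Z|+|Q|$ is an arbitrarily small fraction of $|V(G_i)|$.
\end{proof}

Form $G^*$ from $G$ by adding, for each $i$, a vertex $u_i$ adjacent to all of $V_i$.

\begin{CLA}\label{cl:frame}
The graph $G^*$ has a cycle $C$ that contains $Q\cup\{u_1,\dots,u_k\}$ and has $O_{t,\beta}(1)$ other vertices.
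\end{CLA}

\begin{proof}
The graph $G^*$ is $\kappa$-connected. Deleting $\kappa$ of its vertices leaves at most $\kappa$ components, because $G$ is $t$-tough and each remaining $u_i$ keeps a neighbor in $G$. If $Q\ne\emptyset$, fix an edge $e$ of $G$ at $v_0$, lying inside $Q$ if $|Q|\ge2$. By Lemma~\ref{lem:cyc} and Claim~\ref{cl:parts}, some cycle contains all the $u_i$, and also $e$ if it is defined. Take a shortest one and orient it. Deleting the $u_i$ and $e$ leaves at most $k+1$ paths, which we call arcs.

By minimality, each arc is induced, and a vertex off the cycle has at most three neighbors on each arc. Let $x_1x_2\cdots$ and $y_1y_2\cdots$ be two arcs, written along the orientation. Edges $x_iy_j$ and $x_{i'}y_{j'}$ with $i'\ge i+2$ and $j'>j$ would give a shorter cycle through the $u_i$ and $e$. So for each value of $i-j$ there are at most two edges $x_iy_j$. It follows that the degrees in $G$ of the vertices on the arcs have sum $O(k^2n)$. Vertices outside $Q$ have degree at least $\beta n$, so the cycle has $O(k^2/\beta)$ of them. Finally, replace $e$ by a path through the vertices of $Q$ not yet on the cycle.
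\end{proof}

Put $\ell=\lceil6/\rho\rceil$. A connected graph on at most $n$ vertices with minimum degree at least $\rho n/2$ has diameter at most $\ell$. Hence any two vertices of $V_i$ are joined in $G[V_i]$ by a path of length at most $\ell$ whose interior avoids any given set of at most $\rho n/2$ vertices. We call such paths \emph{links}.

In particular, two nonadjacent vertices of $V_i$ are joined by at least $\rho n/(4\ell)$ internally disjoint links with interiors outside $C$. Select each vertex of $V_i\setminus V(C)$ independently with probability $\xi/2$. By Chernoff's inequality, there is a set $R_i\subseteq V_i\setminus V(C)$ with $|R_i|\le\xi n$ such that any two nonadjacent vertices of $V_i$ are joined by at least $\sqrt\eta\,n$ internally disjoint links with interiors in $R_i$.

\begin{CLA}\label{cl:absorb}
For each $i$, the graph $G[V_i]-V(C)-R_i$ has a path $P_i$ on $O(\ell^2\xi n)$ vertices with the following property. For every $R\subseteq R_i$, some path of $G$ has vertex set $V(P_i)\cup R$ and the same endvertices as $P_i$.
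\end{CLA}

\begin{proof}
We treat the vertices $v\in R_i$ in turn. All new vertices are chosen outside $C$, $R_i$ and the vertices already used, which together exclude fewer than $\rho n/4$ vertices of $V_i$. The rest of $G[V_i]$ is nonbipartite and has diameter at most $\ell$, so it has an odd cycle of length at most $2\ell+1$. Join $v$ by links to two vertices of this cycle. One of the two resulting cycles through $v$ is odd; write it as $vx_1\cdots x_my_m\cdots y_1v$, where $m=O(\ell)$.

For $1\le j<m$, choose a link $T_j$ between $y_j$ and $x_{j+1}$ with new interior vertices. The paths
\[
x_1vy_1T_1x_2x_3T_2y_2y_3T_3x_4\cdots y_m
\qquad\text{and}\qquad
x_1x_2T_1y_1y_2T_2x_3x_4T_3y_3\cdots y_m
\]
both use all the $T_j$. They have the same endvertices, and their vertex sets differ only in $v$. Join the paths of the second kind, one for each $v\in R_i$, by further links to obtain $P_i$.
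\end{proof}

Let $Y$ consist of $V(C)\cap V(G)$ and all the sets $R_i\cup V(P_i)$. Then $|Y|\le2\beta n$. In $G-Y$, the vertices of degree less than $(1/h+\ve/4)n$ form a clique, and
\[
t\,c(G-Y-X)\le|X|+2\beta n\qquad\text{for all }X\subseteq V(G)\setminus Y.
\]
Since $\beta$ is small, Lemma~\ref{lem:paths}, applied with $\ve/4$, partitions $G-Y$ into at most $\eta n$ paths. Split each of them into at most $k$ paths, each having both endvertices in a single $V_i$. To do so, cut just after the last vertex that lies in the same part as the first vertex, and repeat on the remainder.

Let $a_i$ and $b_i$ be the neighbors of $u_i$ on $C$. Using links with interiors in $R_i$, join $a_i$, the path $P_i$, all the paths with endvertices in $V_i$, and $b_i$ into one path from $a_i$ to $b_i$. The links can be chosen greedily, since they use at most $(k\eta n+2)\ell<\sqrt\eta\,n$ vertices. By Claim~\ref{cl:absorb}, the unused vertices of $R_i$ can then be included in this path. Substituting it for $a_iu_ib_i$, for every $i$, turns $C$ into a hamiltonian cycle of $G$. This proves (a).

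\medskip
For (b), let $1<t<\frac32$, let $a$ be a large integer, and put
\[
m=\Big\lceil\frac{(t-1)a+t}{3-2t}\Big\rceil.
\]
Take a clique $D$ on $2m+1$ vertices, attach one pendant vertex to each of its vertices, and add $a$ isolated vertices. Let $G$ be the join of this graph with a clique $S$ on $a+m$ vertices.

A $2$-factor of $G$ would contain two edges from each of the $a$ isolated vertices to $S$, and at least one from each pendant vertex to $S$. Since $2a+2m+1>2|S|$, there is no $2$-factor. In particular, $G$ is not hamiltonian.

Every cutset $X$ contains $S$. If it contains $j$ vertices of $D$, then $c(G-X)\le a+\min\{j+1,\,2m+1\}$. As $m\ge1$, the ratio of $a+m+j$ to this bound is smallest for $j=2m$. Therefore
\[
\frac{|X|}{c(G-X)}\ge\frac{a+3m}{a+2m+1}\ge t
\]
by the choice of $m$, and $G$ is $t$-tough. Finally,
\[
n=2a+5m+2=\frac{t+1}{3-2t}\,a+O_t(1)\qquad\text{and}\qquad\delta(G)=a+m=\frac{2-t}{3-2t}\,a+O_t(1).
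\]
Hence $\delta(G)=\frac{2-t}{t+1}n+O_t(1)$, which proves (b). \qed

\begin{thebibliography}{99}
\bibitem{BBHV} D. Bauer, H. J. Broersma, J. van den Heuvel, and H. J. Veldman. Long cycles in graphs with prescribed toughness and minimum degree. \emph{Discrete Math.} 141 (1995), 1--10.
\bibitem{BBV} D. Bauer, H. J. Broersma, and H. J. Veldman. Not every 2-tough graph is Hamiltonian. \emph{Discrete Appl. Math.} 99 (2000), 317--321.
\bibitem{BS} D. Bauer and E. Schmeichel. Toughness, minimum degree, and the existence of 2-factors. \emph{J. Graph Theory} 18 (1994), 241--256.
\bibitem{Chv} V. Chv\'atal. Tough graphs and Hamiltonian circuits. \emph{Discrete Math.} 5 (1973), 215--228.
\bibitem{Dir} G. A. Dirac. In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen. \emph{Math. Nachr.} 22 (1960), 61--85.
\bibitem{EL} G. Elek and G. Lippner. Borel oracles. An analytical approach to constant-time algorithms. \emph{Proc. Amer. Math. Soc.} 138 (2010), 2939--2947.
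\bibitem{EJKS} H. Enomoto, B. Jackson, P. Katerinis, and A. Saito. Toughness and the existence of $k$-factors. \emph{J. Graph Theory} 9 (1985), 87--95.
\bibitem{Hax} P. E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11 (1995), 245--248.
\bibitem{Lov} L. Lov\'asz. Subgraphs with prescribed valencies. \emph{J. Combin. Theory} 8 (1970), 391--416.
\bibitem{Mon} R. Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.
\bibitem{Ore} O. Ore. Note on Hamilton circuits. \emph{Amer. Math. Monthly} 67 (1960), 55.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{SS} M. Sanka and S. Shan. An Ore-type condition for hamiltonicity in tough graphs and the extremal examples. arXiv:2210.17006.
\bibitem{Shan} S. Shan. An Ore-type condition for hamiltonicity in tough graphs. \emph{Electron. J. Combin.} 29(1) (2022), P1.5.
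\bibitem{Shan2} S. Shan. Chv\'atal's toughness conjecture for dense almost regular graphs. arXiv:2611.12519.
\bibitem{WM} M. E. Watkins and D. M. Mesner. Cycles and connectivity in graphs. \emph{Canad. J. Math.} 19 (1967), 1319--1328.
\bibitem{CP} \emph{A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths}. Preprint, arXiv:2612.22466.
\end{thebibliography}

\end{document}
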